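# A 2×2 matrix proof of Momihara's theorems on strongly regular Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Momihara constructed decompositions of complete graphs into strongly regular Cayley graphs of Latin square and negative Latin square type, on abelian groups whose order need not be a prime power. We give one short, self-contained proof of both of his main theorems. On each direct factor we define a $2\times2$ matrix-valued function with $\widehat M(y)=\operatorname{adj}M(1/y)$, and we multiply these matrices. The diagonal entries of the product give the Latin square type graphs. The off-diagonal entries give the negative Latin square type graphs.

## 1. Introduction

Let $G$ be an abelian group of order $u^2$ and let $\epsilon=\pm1$. We say that $D\subseteq G\setminus\{0\}$ has *type* $(\epsilon,c)$ if $D=-D$ and the Cayley graph $\mathrm{Cay}(G,D)$ is strongly regular with parameters

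$$
(v,k,\lambda,\mu)=\bigl(u^2,\ c(u-\epsilon),\ \epsilon u+c^2-3\epsilon c,\ c^2-\epsilon c\bigr).
$$

This is *Latin square type* if $\epsilon=1$ and *negative Latin square type* if $\epsilon=-1$. We allow the edgeless and complete graphs, which occur at the ends of the ranges below.

**Theorem.** *Let $m$ be a positive integer and let $q_1,\dots,q_s$ be prime powers with $2m\mid q_i+1$. Let $G=G_1\times\dots\times G_s$, where $G_i$ is elementary abelian of order $q_i^4$, and put $u=q_1^2\cdots q_s^2$. Let $\epsilon=\pm1$, let $w_h$ $(h\in\mathbb Z_m)$ be nonnegative integers with sum $1+\epsilon$, and put*

$$
c_h=\frac{u-1}{m}+w_h .
$$

*Then $G\setminus\{0\}$ has a partition into sets $D_h$ $(h\in\mathbb Z_m)$ such that, for every $H\subseteq\mathbb Z_m$, the union $\bigcup_{h\in H}D_h$ has type $\bigl(\epsilon,\sum_{h\in H}c_h\bigr)$.*

This statement contains both main theorems of Momihara [6].

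- Taking $\epsilon=-1$, so that all $w_h=0$, gives $c=i(u-1)/m$ for $0\le i\le m$. This is [6, Theorem 1.4].
- Taking $\epsilon=1$ and $(w_h)=(1,1,0,\dots,0)$ gives $c=(i+j)(u-1)/m+j$ for $0\le i\le m-2$ and $0\le j\le2$. This is [6, Theorem 1.5(1)].
- Taking $\epsilon=1$ and $(w_h)=(2,0,\dots,0)$ gives $c=(i+j)(u-1)/m+2j$ for $0\le i\le m-1$ and $0\le j\le1$. This is [6, Theorem 1.5(2)].

### Previous work

Polhill [7] constructed Paley type partial difference sets in abelian groups of order $n^4$ and $9n^4$ for every odd $n>1$. He used the building blocks behind the Hadamard difference sets of Xia [9] and Chen [2], together with Turyn's product construction [8]. His result covers the case $m=2$, $\epsilon=-1$ of the Theorem.

The general case is due to Momihara [6], whose proof is the only one I know of. The later framework of Jedwab and Li [5] streamlines many related constructions, but it concerns classes with $c=u/t$ for a divisor $t$ of $u$. Momihara's proof has four stages.

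1. From the known evaluation of semiprimitive Gauss periods, he builds $2m^2$ subsets of $\mathbb F_{q^4}$ satisfying five conditions.
2. He shows, separately for the two signs, that such a system yields strongly regular graphs.
3. He generalizes Turyn's product and proves, in five lemmas with a number of case distinctions, that the conditions are inherited.
4. He obtains the unions from van Dam's fusion theorem [3].

### What is new

The contribution of this paper is the proof; no new parameters are claimed. The $2m^2$ sets are replaced by a single $2\times2$ matrix, whatever the value of $m$, and their character values are replaced by the identity $\widehat M(y)=\operatorname{adj}M(1/y)$. The product construction, which is the main work in [6], becomes matrix multiplication. Its verification reduces to the rule $\operatorname{adj}(XY)=\operatorname{adj}Y\operatorname{adj}X$ and a one-line closure property. One computation then handles both signs and all unions.

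We use only basic facts about finite fields and orthogonality of characters. No evaluation of Gauss sums and no fusion theorem is assumed.

The two families of cyclotomic classes used below are those of [6], and for $m=2$ they go back to Xia [9] and Xiang and Chen [10]. I found the matrix by rewriting Momihara's version of Turyn's product. Section 5 gives the dictionary.

## 2. Two Fourier transforms

Let $q$ be an odd prime power. Put $F=\mathbb F_{q^4}$, $K=\mathbb F_{q^2}$ and $\bar x=x^{q^2}$. We use the convention $a/0=0$ in $F$, and we write $\mathbf 1_S$ for the indicator function of a set $S$.

Let $\chi$ be the canonical additive character of $K$, so that $\psi(x)=\chi(x+\bar x)$ is that of $F$. For a function $f$ from $F$ to a complex vector space, put

$$
\widehat f(y)=q^{-2}\sum_{x\in F}f(x)\psi(xy).
$$

For $a\ne0$, the transform of $x\mapsto f(ax)$ is $y\mapsto\widehat f(y/a)$.

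Fix a primitive element $\omega$ of $F$ and put

$$
\theta=\omega^{(q^2+1)/2},\qquad Q=\{x\in F: x\bar x\in\mathbb F_q\}=\langle\omega^{q+1}\rangle\cup\{0\}.
$$

Then $\bar\theta=-\theta$ and $\theta^2\in K$. Since $(q^2+1)/2$ is odd, $\theta$ is a nonsquare in $F$.

The following lemma is a classical case of uniform cyclotomy [1]. We prove it directly.

**Lemma 1.** *Let $a\in F\setminus\{0\}$.*

1. *If $f=\mathbf 1_{aK}$, then $\widehat f(y)=f(\theta/y)$ for all $y\in F$.*
2. *If $f=\mathbf 1_{aQ}-1/q$, then $\widehat f(y)=-f(1/y)$ for all $y\in F$.*

*Proof.* Both identities are preserved on replacing $f(x)$ by $f(x/a)$, so we may take $a=1$.

(1) The sum $q^{-2}\sum_{x\in K}\chi(x(y+\bar y))$ is $1$ if $\bar y=-y$ and $0$ otherwise. The condition $\bar y=-y$ is equivalent to $\theta/y\in K$.

(2) For $t\in K\setminus\{0\}$ put $g_t(x)=\chi(tx\bar x)$. The norm $x\bar x$ takes each nonzero value in $K$ exactly $q^2+1$ times, so $\sum_xg_t(x)=1-(q^2+1)=-q^2$. Completing the square,

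$$
tx\bar x+xy+\bar x\bar y=t\,(x+\bar y/t)\,\overline{(x+\bar y/t)}-y\bar y/t,
$$

we obtain $\widehat{g_t}=-g_{-1/t}$.

Let $T=\{t\in K:t^q=-t\}$, the kernel of the trace from $K$ to $\mathbb F_q$. The maps $n\mapsto\chi(tn)$ with $t\in T$ are the $q$ characters of $K/\mathbb F_q$. Hence

$$
f=\mathbf 1_Q-\frac1q=\frac1q\sum_{t\in T\setminus\{0\}}g_t .
$$

Since $t\mapsto-1/t$ permutes $T\setminus\{0\}$, we get $\widehat f=-f$. Finally $f(y)=f(1/y)$, because $Q\setminus\{0\}$ is a multiplicative group. ∎

## 3. The matrix

For $m=1$ the Theorem concerns only the edgeless and complete graphs and is immediate. From now on let $m\ge2$. We work in the commutative ring

$$
R=\mathbb C[z]/(1+z+\dots+z^{m-1}).
$$

In $R$ we have $z^m=1$, and for complex numbers $\alpha_h,\beta_h$,

$$
\sum_{h\in\mathbb Z_m}\alpha_hz^h=\sum_{h\in\mathbb Z_m}\beta_hz^h
\iff \alpha_h-\beta_h\text{ is independent of }h. \tag{1}
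$$

In particular, the $m$ powers of $z$ are distinct.

Let $\mathcal S$ be the set of all matrices of the forms

$$
\begin{pmatrix}z^a&z^b\\0&0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&0\\z^a&z^b\end{pmatrix}
\qquad(a,b\in\mathbb Z_m).
$$

*The set $\mathcal S$ is closed under multiplication.* Indeed, if $X,Y\in\mathcal S$, then one row of $XY$ is zero and the other is a power of $z$ times the nonzero row of $Y$.

Recall that the adjugate

$$
\operatorname{adj}\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}\delta&-\beta\\-\gamma&\alpha\end{pmatrix}
$$

satisfies $\operatorname{adj}(XY)=\operatorname{adj}Y\operatorname{adj}X$ over any commutative ring.

**Lemma 2.** *If $2m\mid q+1$, there is a function $M:\mathbb F_{q^4}\to R^{2\times2}$ such that*

$$
M(0)=I,\qquad M(x)\in\mathcal S\ \text{ for }x\neq0,\qquad \widehat M(y)=\operatorname{adj}M(1/y)\ \text{ for all }y.
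$$

*Proof.* Define

$$
A=\sum_{0\le j<(q^2+1)/2}z^j\,\mathbf 1_{\omega^{2j}K},\qquad
B=\sum_{0\le j<(q+1)/2}z^j\,\mathbf 1_{\omega^{2j}Q},
$$

and

$$
M(x)=\begin{pmatrix}A(x)&B(x)\\B(\theta x)&A(\theta x)\end{pmatrix}.
$$

Modulo $m$ we have $(q^2+1)/2\equiv1$ and $(q+1)/2\equiv0$. Any $m$ consecutive powers of $z$ sum to zero, so $A(0)=1$ and $B(0)=0$. Thus $M(0)=I$.

In each of the two sums, the sets that occur, with $0$ removed, partition the nonzero squares of $F$. So the values of $A$ and $B$ are powers of $z$ on the nonzero squares, and are zero on the nonsquares. For $x\ne0$, exactly one of $x$ and $\theta x$ is a square. Thus $M(x)\in\mathcal S$.

The coefficients in $B$ sum to zero, so subtracting $1/q$ from each of its indicator functions does not change $B$. Lemma 1 therefore gives $\widehat A(y)=A(\theta/y)$ and $\widehat B(y)=-B(1/y)$. Also $A(\theta^2x)=A(x)$, because $\theta^2\in K$. Hence

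$$
\widehat M(y)
=\begin{pmatrix}\widehat A(y)&\widehat B(y)\\ \widehat B(y/\theta)&\widehat A(y/\theta)\end{pmatrix}
=\begin{pmatrix}A(\theta/y)&-B(1/y)\\-B(\theta/y)&A(1/y)\end{pmatrix}
=\operatorname{adj}M(1/y).
$$

∎

## 4. Proof of the Theorem

Identify $G_i$ with the additive group of $\mathbb F_{q_i^4}$. Let $\psi^{(i)}$ be its canonical character and let $M_i$ be given by Lemma 2. The characters of $G$ are $\psi_y(x)=\prod_i\psi^{(i)}(x_iy_i)$ for $y\in G$. For functions on $G$ and subsets of $G$, write

$$
\widehat f(y)=\frac1u\sum_{x\in G}f(x)\psi_y(x),\qquad \psi_y(D)=\sum_{x\in D}\psi_y(x).
$$

**Step 1: multiply the matrices.** Put

$$
P(x)=M_1(x_1)\cdots M_s(x_s),\qquad P^*(y)=M_s(1/y_s)\cdots M_1(1/y_1).
$$

Both functions equal $I$ at $0$. At every other point their values lie in $\mathcal S$, since $\mathcal S$ is closed under multiplication. The sum defining $\widehat P$ factors over the coordinates, so

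$$
\widehat P(y)=\widehat M_1(y_1)\cdots\widehat M_s(y_s)=\operatorname{adj}P^*(y). \tag{2}
$$

**Step 2: define the partition.** Let $w=\sum_hw_hz^h$. If $\epsilon=-1$, then $w=0$, and we put

$$
f=P_{12}+P_{21},\qquad f^*=P^*_{12}+P^*_{21}.
$$

If $\epsilon=1$, then $w=z^a+z^b$ for some $a,b\in\mathbb Z_m$, and we put

$$
f=z^aP_{11}+z^bP_{22},\qquad f^*=z^aP^*_{22}+z^bP^*_{11}.
$$

In both cases $f(0)=f^*(0)=w$, and (2) gives $\widehat f=\epsilon f^*$.

A matrix in $\mathcal S$ has exactly one nonzero diagonal entry and exactly one nonzero off-diagonal entry. So $f(x)$ and $f^*(x)$ are powers of $z$ for every $x\ne0$. The sets

$$
D_h=\{x\in G\setminus\{0\}:f(x)=z^h\}\qquad(h\in\mathbb Z_m)
$$

therefore partition $G\setminus\{0\}$. The identity $\widehat f=\epsilon f^*$ reads

$$
\sum_h\psi_y(D_h)\,z^h=\epsilon u\,f^*(y)-w. \tag{3}
$$

**Step 3: compare coefficients.** Note that $\epsilon w_h=w_h$ for both signs.

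For $y=0$, (1) and (3) give $|D_h|=(u-1)w_h+\kappa$ with $\kappa$ independent of $h$. These sizes sum to $u^2-1$, so $\kappa=(u-1)(u-\epsilon)/m$. Thus

$$
|D_h|=c_h(u-\epsilon). \tag{4}
$$

For $y\ne0$, write $f^*(y)=z^\ell$. Then (1) and (3) give $\psi_y(D_h)=\epsilon u\,\delta_{h\ell}-w_h+\kappa'$ with $\kappa'$ independent of $h$, where $\delta$ is the Kronecker delta. These values sum to $-1$, so $\kappa'=-\epsilon(u-1)/m$. Thus

$$
\psi_y(D_h)=\epsilon\,(u\,\delta_{h\ell}-c_h). \tag{5}
$$

**Step 4: read off the parameters.** This is the standard eigenvalue argument (see [4, Chapter 10]). Let $D=\bigcup_{h\in H}D_h$ and $c=\sum_{h\in H}c_h$. By (4), $D$ has size $k=c(u-\epsilon)$. By (5), each $\psi_y(D)$ with $y\ne0$ equals

$$
r_1=-\epsilon c\qquad\text{or}\qquad r_2=\epsilon(u-c).
$$

All character sums of $D$ are real, so $\mathbf 1_D$ and $\mathbf 1_{-D}$ have the same Fourier transform. Hence $D=-D$.

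The characters $\psi_y$ form an eigenbasis for the adjacency matrix $N$ of $\mathrm{Cay}(G,D)$, with eigenvalues $\psi_y(D)$. Therefore, with $J$ the all-ones matrix,

$$
(N-r_1I)(N-r_2I)=\frac{(k-r_1)(k-r_2)}{u^2}\,J=c(c-\epsilon)\,J .
$$

Comparing off-diagonal entries shows that two distinct nonadjacent vertices have $\mu=c^2-\epsilon c$ common neighbours, and two adjacent vertices have $\lambda=\mu+r_1+r_2=\epsilon u+c^2-3\epsilon c$. So $D$ has type $(\epsilon,c)$. ∎

## 5. Remark: recovering the building blocks

The proof is complete, but the same matrix also yields Momihara's auxiliary result [6, Theorem 4.4], the existence of his system of building blocks in $G$.

For $t\in\mathbb Z_m$, every value of the functions $P_{11}+z^tP_{21}$ and $P_{22}+z^tP_{12}$ is a power of $z$, including the value at $0$. For $i,j\in\mathbb Z_m$, define

$$
\top(i,j)=\{x:P_{11}(x)+z^{i+j}P_{21}(x)=z^j\},
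$$

$$
\bot(i,j)=\{x:P_{22}(x)+z^{i+j}P_{12}(x)=z^j\}.
$$

In each family, the $m$ sets with a given value of $t=i+j$ partition $G$. By (2), the two functions have transforms $P^*_{22}-z^tP^*_{21}$ and $P^*_{11}-z^tP^*_{12}$. We compare coefficients as in Step 3.

At $y=0$ both transforms equal $1$, so the sets have size $(u^2-u)/m+u\,\delta_{j0}$. At $y\ne0$, one transform vanishes for all $t$, and the other equals $z^\beta-z^{t-\alpha}$ with $\alpha,\beta$ independent of $t$. So $\psi_y$ sums to $0$ on every set of one family, and to $u(\delta_{j\beta}-\delta_{i\alpha})$ on the set with index $(i,j)$ in the other. These are conditions (1)–(3) of [6, Proposition 2.4].
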